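\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
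\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{theorem}

\title[Quasi-$F^e$-splitting and quasi-$F^e$-injectivity]
{Quasi-$F^e$-splitting does not imply quasi-$F^e$-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami, Takagi and Yoshikawa asked whether normal quasi-$F^e$-split singularities are quasi-$F^e$-injective.
For every characteristic $p>0$ and every $e\geq 2$, we prove that this holds in dimension $d$ if and only if $d\leq 3$.
We also construct quasi-$F$-regular counterexamples in every positive characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An $F$-split local ring is $F$-injective, because a splitting of Frobenius induces a splitting on every local cohomology module.
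Many applications of Frobenius splitting go through this implication.

Yobuko \cite{Yob19} used Witt vectors to weaken $F$-splitting to \emph{quasi-$F$-splitting}.
Tanaka, Witaszek and Yobuko \cite{TWY} then defined \emph{quasi-$F^e$-splitting} and \emph{quasi-$F$-regularity}, which involve iterates of Frobenius.
The corresponding version of $F$-injectivity is studied in \cite{KTY}.
We work with the following definitions.

\begin{definition}\label{def:main}
Let $(R,\m)$ be an $F$-finite normal local domain of dimension $d$ and characteristic $p>0$.
For a Weil divisor $D$, let $R(D)\to Q^e_{R,D,n}$ be the pushout of $F^e\colon W_nR(D)\to F^e_*W_nR(p^eD)$ along the restriction $W_nR(D)\to R(D)$.
\begin{itemize}
\item $R$ is \emph{quasi-$F^e$-split} if $H^d_\m(R(K_R))\to H^d_\m(Q^e_{R,K_R,n})$ is injective for some $n$. It is \emph{quasi-$F^\infty$-split} if this holds for each $e\geq1$.
\item $R$ is \emph{quasi-$F^e$-injective} if, for some $n$, the map $H^i_\m(R)\to H^i_\m(Q^e_{R,0,n})$ is injective for all $i$.
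\end{itemize}
\end{definition}

\noindent
For $e=1$, the first condition says that $R\to Q^1_{R,0,n}$ splits, so it implies the second.
For $e\geq2$, it no longer provides a splitting of $R\to Q^e_{R,0,n}$.
The following is the first problem in the list of Kawakami, Takagi and Yoshikawa.

\begin{question}[{\cite[Section 7, (1)]{KTY}}]\label{ques}
Let $e\geq1$. Is every normal quasi-$F^e$-split singularity quasi-$F^e$-injective?
\end{question}

\noindent
Under a Gorenstein or Cohen--Macaulay assumption, one can pass from $e=1$ to all $e$; see \cite[Theorem H]{KTTWYY} and \cite[Theorem B]{KTY}.
Baudin \cite{Bau} showed that, in characteristic two, quasi-$F$-splitting does not imply quasi-$F^2$-splitting in general.
His example is not quasi-$F^2$-split, so it leaves Question~\ref{ques} open.

In this paper, we answer Question~\ref{ques} in every dimension and every positive characteristic.

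\begin{theoremA}[Theorems~\ref{thm:positive} and~\ref{thm:cusp}]\label{thmA}
Let $p$ be a prime number.
\begin{enumerate}
\item Let $R$ be a normal quasi-$F^e$-split local ring of characteristic $p$ with $\depth R\geq\dim R-1$. Then $R$ is quasi-$F^e$-injective. This applies whenever $\dim R\leq3$.
\item For every $d\geq4$, there is a normal quasi-Gorenstein local ring of characteristic $p$, dimension $d$ and depth $d-2$ which is quasi-$F^\infty$-split, but is not quasi-$F^e$-injective for any $e\geq2$.
\end{enumerate}
\end{theoremA}

\noindent
The implication fails even under the much stronger assumption of quasi-$F$-regularity.

\begin{theoremA}[Theorem~\ref{thm:regular}]\label{thmB}
For every prime $p$, there is a quasi-$F$-regular quasi-Gorenstein local ring, essentially of finite type over $\ol{\mathbb F}_p$, which is not quasi-$F^e$-injective for any $e\geq2$.
\end{theoremA}

\noindent
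All of these rings are quasi-$F^1$-injective, and none of them is Cohen--Macaulay.

Both constructions use the same observation.
If a Witt vector cohomology class $\alpha$ satisfies $F\alpha=V\beta$, then $F^2\alpha$ is divisible by $p$.
It is therefore enough to realize the cokernel of $p$ on such a cohomology group inside a lower local cohomology module, while keeping control of the top one.
For Theorem~\ref{thmB}, we do this with a wild $\Z/p$-quotient, and we control the top module by tight closure on Witt rings \cite{KTTWYY,Yos}.
This construction is related to Baudin's example, which comes from a $\Z/2$-quotient of a product of an ordinary and a supersingular elliptic curve, and to Totaro's quotient of a torus \cite{Tot}.
For Theorem~\ref{thmA}(2), we use an automorphism of infinite order of an abelian surface, following the pattern of Hilbert modular cusps \cite{Hir}.

\section{Frobenius on local cohomology of Witt rings}

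In this section, we restate Definition~\ref{def:main} in terms of the kernel of Frobenius and prove Theorem~\ref{thmA}(1).

\begin{notation}\label{not:local}
Put $k:=\ol{\mathbb F}_p$.
Let $(R,\m)$ be a $d$-dimensional $F$-finite Noetherian normal local domain of characteristic $p$.
We write
\[
H^i_n(R):=H^i_\m(W_nR),\qquad H^i_0(R):=0.
\]
The restriction $H^i_n(R)\to H^i_{n-1}(R)$ is denoted by $\rho$, and the image of $\alpha\in H^i_n(R)$ in $H^i_1(R)$ by $\ol\alpha$.
We have $p=VF\rho$, and there is an exact sequence
\begin{equation}\label{eq:les}
H^{i-1}_n(R)\to H^{i-1}_1(R)\to H^i_{n-1}(R)\xrightarrow{V}H^i_n(R)\to H^i_1(R).
\end{equation}
We call $R$ \emph{$(n,e)$-injective in degree $i$} if every $\alpha\in H^i_n(R)$ with $F^e\alpha=0$ satisfies $\ol\alpha=0$.
This property is preserved when $n$ increases or $e$ decreases.
The tight closure of zero in $H^d_n(R)$ is the submodule
\[
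T_n(R):=\{\alpha\in H^d_n(R)\mid\text{for some $0\ne c\in R$, $[c]F^e\alpha=0$ for all $e\geq0$}\}.
\]
It is denoted by $\widetilde{0^*_n}$ in \cite{KTTWYY}.
\end{notation}

The maps $W_nR(D)\to F^e_*W_nR(p^eD)$ and $R(D)\to Q^e_{R,D,n}$ are injective and have the same cokernel.
Comparing the two long exact sequences, we see that the kernel of $H^i_\m(R(D))\to H^i_\m(Q^e_{R,D,n})$ is the image of the kernel of $F^e$ on $H^i_\m(W_nR(D))$.
Hence $R$ is quasi-$F^e$-injective if and only if it is $(n,e)$-injective in all degrees for some $n$.
If $R$ is quasi-Gorenstein, that is, $\omega_R\simeq R$, then $R$ is quasi-$F^e$-split if and only if it is $(n,e)$-injective in degree $d$ for some $n$.

We use two known facts.
\begin{enumerate}
\item[(F1)] If $R$ is quasi-$F^e$-split, then it is quasi-$F$-split: for some $h$ there is a $W_hR$-linear map $\psi\colon F_*W_hR\to R$ with $\psi\circ F=\rho^{h-1}$ \cite{TWY}, \cite[Section 4.1]{KTY}. Such a map makes $R$ $(h,1)$-injective in all degrees.
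\item[(F2)] A quasi-Gorenstein $R$ is quasi-$F$-regular if and only if $T_n(R)\to H^d_1(R)$ is zero for some $n$. Indeed, the image of this map is Matlis dual to $R/\tau_n(R)$, and quasi-$F$-regularity is equivalent to $\tau_n(R)=R$ for $n\gg0$; see \cite[Section 1, (b), and Section 1.2]{KTTWYY}. Quasi-$F$-regular rings are quasi-$F^\infty$-split \cite{TWY}.
\end{enumerate}

If a ring is graded by a lattice $\Lambda$, then its ring of Witt vectors of length $n$ is graded by $\Lambda[1/p]$.
Here $(a_0,\dots,a_{n-1})$ has degree $\delta$ when each $a_i$ has degree $p^i\delta$.
The map $F$ multiplies degrees by $p$, and $V$ divides them by $p$.

The next two lemmas are known in essence.
They are local cohomology forms of arguments in \cite[Lemmas 3.3, 3.4 and 3.10]{Yos} and \cite{KTTWYY}.

\begin{lemma}\label{lem:devissage}
We use Notation~\ref{not:local}.
Assume that $V\colon H^i_{n-1}(R)\to H^i_n(R)$ is injective for all $n$.
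\begin{enumerate}
\item Let $N_n\subseteq H^i_n(R)$ be subgroups with $\rho(N_n)\subseteq N_{n-1}$ and $V^{-1}(N_n)\subseteq N_{n-1}$. If $N_h\to H^i_1(R)$ is zero, then $N_{n+h-1}\to H^i_n(R)$ is zero for all $n\geq1$.
\item If $R$ is $(h,1)$-injective in degree $i$, then it is $(e(h-1)+1,e)$-injective in degree $i$ for all $e\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\geq h$, the sequence \eqref{eq:les} gives $N_l\subseteq V(N_{l-1})$.
Thus $N_{n+h-1}\subseteq V^n(N_{h-1})$, which proves (1).
Applying (1) to the kernels of $F$, we see that $F\alpha=0$ implies $\rho^{h-1}\alpha=0$.
We obtain (2) by using this $e$ times.
\end{proof}

\begin{lemma}\label{lem:tight}
We use Notation~\ref{not:local}.
Assume that $R$ is Cohen--Macaulay, and let $0\neq c\in R$ annihilate $T_1(R)$.
\begin{enumerate}
\item The modules $T_n(R)$ are preserved by $F$ and $\rho$, and $V^{-1}(T_n(R))\subseteq T_{n-1}(R)$.
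\item An element $\alpha\in H^d_n(R)$ lies in $T_n(R)$ if and only if $[c^2]F^e\alpha=0$ for all $e\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:les}, the map $V$ is injective in degree $d$.
Hence (1) follows from the definition and the formula $[b]F^eV\beta=V([b^p]F^e\beta)$.
For (2), it suffices to prove $[c^2]T_n(R)=0$.
If $\alpha\in T_n(R)$, then $c\ol\alpha=0$, so $[c]\alpha=V\beta$ with $\beta\in T_{n-1}(R)$.
By induction on $n$, we get $[c^2]\alpha=V([c^p]\beta)=0$.
\end{proof}

\noindent
If $b\neq0$ and $R[1/b]$ is regular, then a power of $b$ is a test element \cite[Theorem 3.4]{HH}, and so can serve as $c$.

\begin{lemma}\label{lem:polynomial}
We use Notation~\ref{not:local} and put $R':=R[t]_{(\m,t)}$.
Fix $c\in R$ and a set $\Sigma\subseteq\Z_{\geq0}$.
Then the implication
\[
[c]F^e\alpha=0\ \text{ for all }e\in\Sigma\quad\Longrightarrow\quad\ol\alpha=0
\]
holds on $H^i_n(R)$ if and only if it holds on $H^{i+1}_n(R')$.
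\end{lemma}

\begin{proof}
For $a\in\Z[1/p]$, let $u(a)\geq0$ be minimal with $p^{u(a)}a\in\Z$.
The part of $W_n(R[t^{\pm1}])$ of $t$-degree $a$ is $F_*^{u(a)}W_{n-u(a)}R$, understood as zero if $u(a)\geq n$.
Therefore
\[
H^{i+1}_n(R')=H^i_\m\bigl(W_n(R[t^{\pm1}])/W_n(R[t])\bigr)=\bigoplus_{a\in\Z[1/p],\ a<0}H^i_{n-u(a)}(R).
\]
The operator $[c]F^e$ sends the summand $a$ to the summand $p^ea$, so its kernel is homogeneous.
The map $\alpha\mapsto\ol\alpha$ kills the summands with $a\notin\Z$.
On a summand with $a\in\Z$, these two operators agree with the corresponding ones on $H^i_n(R)$.
\end{proof}

\begin{proposition}\label{prop:top}
We use Notation~\ref{not:local}.
If $R$ is quasi-$F^e$-split, then it is $(n,e)$-injective in degree $d$ for some $n$.
\end{proposition}

\begin{proof}
Take $n$ as in Definition~\ref{def:main}.
Suppose that $\alpha\in H^d_n(R)$ satisfies $F^e\alpha=0$ and $\ol\alpha\ne0$.
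By local duality, there is $s\in R(K_R)$ with $s\ol\alpha\ne0$ in $H^d_\m(R(K_R))$.
The class $[s]\alpha\in H^d_\m(W_nR(K_R))$ lifts $s\ol\alpha$ and is killed by $F^e$.
This contradicts the choice of $n$.
\end{proof}

\begin{theorem}[Theorem~\ref{thmA}(1)]\label{thm:positive}
We use Notation~\ref{not:local}.
If $R$ is quasi-$F^e$-split and $\depth R\geq d-1$, then $R$ is quasi-$F^e$-injective.
The depth condition holds if $d\leq3$.
\end{theorem}

\begin{proof}
Only the degrees $d$ and $d-1$ matter, and Proposition~\ref{prop:top} treats degree $d$.
Since $H^{d-2}_1(R)=0$, the map $V$ is injective in degree $d-1$.
Thus (F1) and Lemma~\ref{lem:devissage}(2) treat that degree.
The last assertion follows from normality.
\end{proof}

\section{A quasi-$F$-regular counterexample}

In this section, we prove Theorem~\ref{thmB}.
We first construct a quasi-$F$-regular hypersurface which is not $F$-injective, and then take its product with a quotient of a torus.

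\subsection{A hypersurface attached to a supersingular elliptic curve}

Hypersurfaces of the following shape are studied in \cite{TY}. We prove the properties we need directly.

\begin{notation}\label{not:A}
Let $g\in P:=k[x,y,z]$ be a cubic form defining a supersingular elliptic curve $E$.
Fix an integer $m>p^2$ prime to $p$.
Let $(A,\n)$ be the localization at the origin of
\[
A_0:=P[w]/(w^m-g).
\]
It is a three-dimensional Gorenstein normal domain with an isolated singularity.
The socle of $H^3_1(A)$ is generated by $\eta:=[w^{m-1}/xyz]$.
\end{notation}

\begin{proposition}\label{prop:A}
We use Notation~\ref{not:A}.
\begin{enumerate}
\item We have $F\eta=0$.
\item $A$ is $(2,1)$-injective in degree $3$.
\item The map $T_h(A)\to H^3_1(A)$ is zero for some $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_m(k)$ act on $A_0$ by scaling $w$.
This decomposes $W_nA_0$ into weight spaces indexed by $\Z/m$, and $F$ multiplies weights by $p$.
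Let $n\leq2$ and $j\in\{1,p\}$.
A Witt vector has weight $-j$ exactly when its $i$-th component lies in $w^{m-jp^i}P=w^{-jp^i}gP$ for each $i$.
Hence the space of weight $-j$ is $[w]^{-j}W_n(gP)$.
Under these identifications, the map $F$ from weight $-1$ to weight $-p$ is the Frobenius of $W_n(gP)$.

Put $\mathfrak p:=(x,y,z)$.
For the standard grading of $P$, we have $H^2_{\mathfrak p}(W_nP)=0$ and $H^3_{\mathfrak p}(W_nP)_0=0$.
We obtain isomorphisms
\[
H^3_{\mathfrak p}(W_n(gP))_0\simeq H^2_{\mathfrak p}(W_n(P/gP))_0\simeq H^1(E,W_n\cO_E)
\]
which commute with $F$ and $\rho$.
The class $\eta=w^{-1}[g/xyz]$ corresponds to a generator of $H^1(E,\cO_E)$.
Since $E$ is supersingular, (1) follows.

Suppose that $\alpha\in H^3_2(A)$ satisfies $F\alpha=0$ and $\ol\alpha\ne0$.
After multiplying by an element of $W_2A$, we may assume $\ol\alpha=\eta$.
Taking the component of weight $-1$, and then the component of degree zero, we get $\beta\in H^1(E,W_2\cO_E)$ with $F\beta=0$ and $\ol\beta\ne0$.
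Put $D:=H^1(E,W\cO_E)$.
Then $H^1(E,W_n\cO_E)=D/V^nD$, the map $F$ is injective on $D$, and $FD=VD$.
A lift $\widetilde\beta\in D$ satisfies $F\widetilde\beta\in V^2D=FVD$, so $\widetilde\beta\in VD$.
This contradiction proves (2).

For (3), give $x,y,z$ degree $m$ and $w$ degree $3$.
Then $H^3_1(A)$ lives in degrees at most $-3$.
By Lemma~\ref{lem:tight}(2), with $c$ a power of $w$, each $T_n(A)$ is homogeneous.
Since the singularity is isolated, $T_1(A)$ has finite length.
Choose $s\geq1$ such that $T_1(A)$ vanishes in degrees at most $-p^s$.
By \eqref{eq:les}, Lemma~\ref{lem:tight}(1) and induction on $n$, every $T_n(A)$ vanishes in these degrees.

Suppose that $\alpha\in T_{s+1}(A)$ is homogeneous and $\ol\alpha\neq0$.
Then $\deg\alpha\leq-3$, and hence $F^s\alpha=0$.
By (2) and Lemma~\ref{lem:devissage}(2), we get $\ol\alpha=0$, a contradiction.
Thus we can take $h=s+1$.
\end{proof}

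\subsection{Local cohomology of a wild quotient}

We compute local cohomology of invariants through group cohomology, by the method of Ellingsrud and Skjelbred \cite{ES}.

\begin{notation}\label{not:quotient}
We keep Notation~\ref{not:A}.
Let $\zeta$ be a primitive $p$-th root of unity, and let $\Lambda:=\Z[\zeta]^{\oplus r}$ have rank $N=r(p-1)\geq2$.
Let a generator $\sigma$ of $G:=\Z/p$ act on $\Lambda$ by $\zeta$ and trivially on $A$.
Let $\mathfrak a$ be the kernel of the augmentation $A[\Lambda]\to A$, and put
\[
S:=A[\Lambda]_{(\n,\mathfrak a)},\qquad R=R_N:=S^G,\qquad d:=N+3.
\]
Then $(R,\m)$ is a $d$-dimensional localization of $A\otimes_kk[\Lambda]^G$. It is a normal domain, and $S$ is finite over it.
Moreover, $S\simeq A[t_1,\dots,t_N]_{(\n,t_1,\dots,t_N)}$.
\end{notation}

\begin{proposition}\label{prop:quotient}
We use Notation~\ref{not:quotient}.
\begin{enumerate}
\item $R$ is quasi-Gorenstein.
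\item For $5\leq i\leq d$, there are isomorphisms
\[
\Ker\bigl(H^i_n(R)\to H^i_n(S)\bigr)\simeq
\begin{cases}
\Ker\bigl(p\colon H^3_n(A)\to H^3_n(A)\bigr)&\text{if $i$ is odd},\\
H^3_n(A)/pH^3_n(A)&\text{if $i$ is even},
\end{cases}
\]
which commute with $F$ and $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
A geometric fixed point of $G$ on $\Spec k[\Lambda]$ is a character of the $p$-group $\Lambda/(1-\zeta)\Lambda$, so it is the identity.
Thus the quotient map is \'etale in codimension one.
The translation-invariant volume form on the torus is $G$-invariant, since $G$ has no non-trivial character over $k$.
It therefore generates the canonical module of $k[\Lambda]^G$.
As $A$ is Gorenstein, (1) follows.

For a $G$-module $M$, let
\[
C(M):=\bigl(M\xrightarrow{\sigma-1}M\xrightarrow{1+\sigma+\dots+\sigma^{p-1}}M\xrightarrow{\sigma-1}\cdots\bigr)
\]
be the complex in non-negative degrees which computes $H^*(G,M)$.
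The ring $W_n(A[\Lambda])$ is graded by $\Lambda[1/p]$, with degree zero part $W_nA$, and $G$ permutes the non-zero degrees freely.
Hence the inclusion of $W_nA$ induces an isomorphism on $H^j(G,-)$ for $j>0$.
The same then holds for its retraction, the augmentation.
After localizing, the augmentation gives a quasi-isomorphism of complexes of $W_nR$-modules
\[
C(W_nS)/W_nR\longrightarrow C(W_nA)/W_nA=\bigoplus_{j\geq1}\bigl(W_nA\xrightarrow{p}W_nA\bigr).
\]
Here we divide by the invariants in degree zero, and the $j$-th summand lies in degrees $2j-1$ and $2j$.

The local cohomology of $W_nA$ is concentrated in degree $3$.
So the local cohomology of the $j$-th summand is the kernel of $p$ on $H^3_n(A)$ in degree $2j+2$, and its cokernel in degree $2j+3$.
Since $S$ is Cohen--Macaulay, $H^i_\m(C(W_nS))$ is zero for $i<d$ and equals $H^d_n(S)^G$ for $i=d$.
For $i\leq d$, the connecting map is therefore an isomorphism
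\[
H^{i-1}_\m\bigl(C(W_nS)/W_nR\bigr)\simeq\Ker\bigl(H^i_n(R)\to H^i_n(S)\bigr).
\]
All maps used here commute with $F$ and $\rho$. This proves (2).
\end{proof}

\begin{theorem}[Theorem~\ref{thmB}]\label{thm:regular}
We use Notation~\ref{not:quotient}.
\begin{enumerate}
\item If $N$ is even, then $R$ is quasi-$F$-regular.
\item If $N\geq3$, then $R$ is not $(n,2)$-injective in degree $6$ for any $n$.
\end{enumerate}
In particular, for even $N\geq4$, the ring $R$ is quasi-$F$-regular and is not quasi-$F^e$-injective for any $e\geq2$.
\end{theorem}

\begin{proof}
We first prove (1).
Choose a power $c$ of $w$ which annihilates both $T_1(A)$ and $T_1(S)$, and take $h$ as in Proposition~\ref{prop:A}(3).
By Lemma~\ref{lem:tight}(2) and Lemma~\ref{lem:polynomial}, the map $T_h(S)\to H^d_1(S)$ is zero.
By Lemma~\ref{lem:devissage}(1), the map $T_{h+2}(S)\to H^d_3(S)$ is zero as well.

Let $\alpha\in T_{h+2}(R)$.
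Its image in $H^d_{h+2}(S)$ lies in $T_{h+2}(S)$.
Hence its restriction to $H^d_3(R)$ lies in the kernel of $H^d_3(R)\to H^d_3(S)$.
Since $d$ is odd, Proposition~\ref{prop:quotient} identifies this restriction with a class $\beta\in H^3_3(A)$ such that $VF\rho\beta=p\beta=0$.
The map $V$ is injective on $H^3_2(A)$, so $F\rho\beta=0$.
Proposition~\ref{prop:A}(2) gives $\ol\beta=0$, that is, $\ol\alpha=0$.
Now (1) follows from (F2).

Next, we prove (2).
Restriction is surjective on top local cohomology, so we can lift $\eta$ to $\alpha\in H^3_n(A)$.
Since $F\eta=0$, we can write $F\alpha=V\rho\beta$ with $\beta\in H^3_n(A)$.
Then
\begin{equation}\label{eq:key}
F^2\alpha=VF\rho\beta=p\beta.
\end{equation}
Thus the class of $\alpha$ in $H^3_n(A)/pH^3_n(A)\subseteq H^6_n(R)$ is killed by $F^2$.
It restricts to the non-zero class $\eta$ in $H^3_1(A)\subseteq H^6_1(R)$.
\end{proof}

\section{A counterexample in dimension four}

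In this section, we prove Theorem~\ref{thmA}(2).
The ring consists of formal series of theta functions on an abelian surface which are invariant under a real unit.

\subsection{Construction of the ring}

For an abelian variety $B$ over $k$, the restrictions $H^i(B,W_{n+1}\cO_B)\to H^i(B,W_n\cO_B)$ are surjective, because all Bockstein operators vanish \cite[Th\'eor\`eme 2]{Ser}.
We use this fact several times.

\begin{lemma}\label{lem:abelian}
There are an abelian surface $B$ over $k$ of $p$-rank one, a real quadratic field $K$ whose ring of integers $\cO_K$ acts on $B$, a totally positive unit $\eps\ne1$ of $\cO_K$, and an ample line bundle $L$ on $B$ with the following properties.
\begin{enumerate}
\item We have $\eps-1=p\theta$, where $\theta\in\cO_K$ is prime to $p$.
\item The module $D:=H^2(B,W\cO_B)$ is free of rank two over $W(k)$, with $FD=VD$ and $D/V^nD=H^2(B,W_n\cO_B)$. The unit $\eps$ acts trivially on $D$.
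\item Put $L_j:=(\eps^j)^*L$. The assignment $\eps^{2j}\mapsto L_j$ extends to a group homomorphism $\Z[\eps^2]\to\Pic(B)$.
\item The algebra $\bigoplus_{a,b\geq0}H^0(B,L_0^a\otimes L_1^b)$ is generated by $H^0(B,L_0)$ and $H^0(B,L_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $t>2$ which is $p$-adically close to $(1+p)+(1+p)^{-1}$.
By Hensel's lemma, $X^2-tX+1$ has a root $u\in\Z_p$ with $u\equiv1+p\pmod{p^2}$.
Let $\eps$ be a real root and put $K:=\Q(\eps)$.
Then $p$ splits in $K$, and $\eps$ has images $u$ and $u^{-1}$ in the two completions.
This gives (1).

Choose a totally imaginary quadratic extension $K'/K$ in which one prime above $p$ splits and the other is inert.
Let $B$ be the reduction over $k$ of an abelian surface with complex multiplication by $\cO_{K'}$.
The action of $K\otimes\Q_p$ splits $H^1_{\rm crys}(B)[1/p]$ as $N_1\oplus N_2$.
By the Shimura--Taniyama formula \cite[Section 4]{Tat}, the summand for the split prime has slopes $0,1$, and the other has slopes $1/2,1/2$.
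In particular, $B$ has $p$-rank one.

The isocrystal $D[1/p]$ is the part of $\bigwedge^2(N_1\oplus N_2)$ of slope less than one \cite[II.3.5]{Ill}.
It has rank two and lies in $N_1\otimes N_2$, where $\eps$ acts by $uu^{-1}=1$.
Since the Bockstein operators vanish, $V$ is injective on $D$ and $D/V^nD=H^2(B,W_n\cO_B)$.
Thus $D$ is the Cartier module of a one-dimensional formal group, whose height must be two.
This proves (2).

Choose a symmetric ample line bundle $L'$ whose Rosati involution induces complex conjugation on $K'$.
The polarization of $(\eps^j)^*L'$ is $\phi_{L'}\circ\eps^{2j}$.
Put $\tau:=\eps^2+\eps^{-2}=t^2-2$.
Then $(\eps^{-1})^*L'\otimes\eps^*L'\otimes (L')^{-\tau}$ is symmetric and algebraically trivial, so its square is trivial.
If $L$ is an even power of $L'$, we therefore have $L_{j-1}\otimes L_{j+1}\simeq L_j^\tau$ for all $j$.
This gives (3).

Apply Fujita's vanishing theorem \cite{Fuj} to the ideal sheaf of the diagonal of $B\times B$.
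It gives an ample $\Theta$ such that $H^0(\mathcal N)\otimes H^0(\mathcal N')\to H^0(\mathcal N\otimes\mathcal N')$ is surjective whenever $\mathcal N\otimes\Theta^{-1}$ and $\mathcal N'\otimes\Theta^{-1}$ are nef.
Hence (4) holds if $L$ is a sufficiently large even power of $L'$.
\end{proof}

\begin{notation}\label{not:cusp}
Fix data as in Lemma~\ref{lem:abelian}.
Put $M:=\Z[\eps^2]$ and $\ell_j:=\eps^{2j}$.
For $m\in M$, let $\cL_m$ be the corresponding line bundle, rigidified at the origin.
The rigidifications give compatible isomorphisms $\cL_m\otimes\cL_{m'}\simeq\cL_{m+m'}$ and $\eps^*\cL_m\simeq\cL_{\eps^2m}$.

Let $\Gamma\subseteq M$ consist of $0$ and the totally positive elements.
It is the set of lattice points of a closed quadrant in $M\otimes\mathbb R$.
Each element of $\Gamma$ is a sum of two elements of $\Gamma$ in only finitely many ways, so
\[
\widehat S:=\prod_{m\in\Gamma}H^0(B,\cL_m)
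\]
is a ring.
Choose $\nu\in\{3,4\}$ prime to $p$ and put $\gamma:=\eps^\nu$.
Then $\gamma$ also satisfies Lemma~\ref{lem:abelian}(1) and (2).
We define $R\subseteq\widehat S$ to be the ring of invariants of $\gamma^*$.

For $0\leq j<\nu$, let $P_j:=\Proj_B\Sym(L_j\oplus L_{j+1})$.
It has disjoint sections $B_j$ and $B_{j+1}$, on which $\cO(1)$ restricts to $L_j$ and $L_{j+1}$.
We glue consecutive $P_j$ along their common sections, and we glue $B_\nu$ to $B_0$ by $\gamma$.
The result is a proper threefold $X$ with normal crossings.
The sheaves $\cO_{P_j}(1)$ glue to an ample line bundle $\cO_X(1)$.
\end{notation}

\begin{proposition}\label{prop:ring}
We use Notation~\ref{not:cusp}.
Then $(R,\m)$ is a four-dimensional $F$-finite complete Noetherian normal local domain, and
\[
\gr_\m R\simeq\bigoplus_{n\geq0}H^0(X,\cO_X(n)).
\]
\end{proposition}

\begin{proof}
We first show that $\widehat S$, and hence $R$, is a normal domain.
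Choose a real linear form $\lambda$ which is injective on $M$ and positive on the closed quadrant minus the origin.
Consider the series $\sum_{m\in M}a_m$, where $a_m$ is a rational section of $\cL_m$, which have only finitely many non-zero terms with $\lambda(m)\leq b$ for each $b\in\mathbb R$.
They form a field containing $\widehat S$.

Let $z\ne0$ be an element of the fraction field of $\widehat S$ which is integral over $\widehat S$.
There is $0\neq c\in\widehat S$ with $cz^n\in\widehat S$ for all $n\geq0$.
Let $a_m$ and $c_{m'}$ be the terms of $z$ and $c$ with smallest value of $\lambda$.
Then $c_{m'}a_m^n$ is regular and $m'+nm\in\Gamma$ for all $n$.
It follows that $a_m$ is regular and $m\in\Gamma$.
Repeating the argument with $z-a_m$, we see that all terms of $z$ have this property.
Thus $z\in\widehat S$.

Next, we filter $R$.
Each pair $\ell_j,\ell_{j+1}$ is a basis of $M$, and $\Gamma$ is the union of the monoids $\Gamma_j:=\Z_{\geq0}\ell_j+\Z_{\geq0}\ell_{j+1}$.
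Let $\varphi_j$ be the linear form with $\varphi_j(\ell_j)=\varphi_j(\ell_{j+1})=1$.
The relation $\ell_{i-1}+\ell_{i+1}=\tau\ell_i$ with $\tau>2$ shows that $\varphi_j(\ell_i)>1$ for $i\ne j,j+1$.
Put $\varphi:=\min_j\varphi_j$ on $\Gamma$, so that $\varphi(m)=\varphi_j(m)$ exactly when $m\in\Gamma_j$.
Then $\varphi$ is invariant under multiplication by $\eps^2$, and
\begin{equation}\label{eq:concave}
\varphi(m+m')\geq\varphi(m)+\varphi(m'),
\end{equation}
with equality if and only if $m$ and $m'$ lie in a common $\Gamma_j$.

Let $I_n\subseteq R$ be the ideal of series supported on $\{\varphi\geq n\}$.
This is a multiplicative filtration for which $R$ is separated and complete, and $R/I_1=k$.
An element of $I_n/I_{n+1}$ is an invariant series supported on $\{\varphi=n\}$.
Its part supported on $\Gamma_j$ is an element of
\[
\bigoplus_{a+b=n,\ a,b\geq0}H^0(B,L_j^a\otimes L_{j+1}^b)=H^0(P_j,\cO(n)).
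\]
The parts for $0\leq j<\nu$ determine the series, and the only conditions on them are the gluing conditions defining $X$.
By \eqref{eq:concave}, we obtain an isomorphism of graded rings
\[
\bigoplus_nI_n/I_{n+1}\simeq\bigoplus_nH^0(X,\cO_X(n)).
\]

This ring is spanned by the $\gamma$-orbit sums of homogeneous sections.
Since $\nu\geq3$, a product in this ring of orbit sums of sections of $L_j$ and $L_{j+1}$ is the orbit sum of their product.
By Lemma~\ref{lem:abelian}(4), the ring is generated by its finite-dimensional part of degree one.
Completeness now shows that $R$ is a quotient of a power series ring over $k$, and that $I_n=\m^n$.
In particular, $\dim R=\dim X+1=4$.
\end{proof}

\subsection{Local cohomology and quasi-$F$-splitting}

\begin{proposition}\label{prop:cusp-cohomology}
We use Notation~\ref{not:cusp}.
Then $R$ is quasi-Gorenstein of depth two, and there are exact sequences
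\begin{equation}\label{eq:H3}
0\to H^1(B,W_n\cO_B)/p\to H^3_n(R)\to H^2(B,W_n\cO_B)\to0
\end{equation}
which commute with $F$ and $\rho$.
\end{proposition}

\begin{proof}
We have $H^i(P_j,W_n\cO)=H^i(B,W_n\cO_B)$ and an exact sequence
\[
0\to W_n\cO_X\to\bigoplus_{j=0}^{\nu-1}W_n\cO_{P_j}\to\bigoplus_{j=0}^{\nu-1}W_n\cO_{B_j}\to0.
\]
Since the $P_j$ form a cycle with monodromy $\gamma$, we obtain exact sequences
\begin{equation}\label{eq:wang}
0\to H^{i-1}(B,W_n\cO_B)/(\gamma^*-1)\to H^i(X,W_n\cO_X)\to H^i(B,W_n\cO_B)^{\gamma}\to0.
\end{equation}
The action of $\cO_K$ on $H^1(B,W_n\cO_B)$ is additive, so $\gamma^*-1$ is $p$ times an automorphism of this group.
On $H^2(B,W_n\cO_B)$ we have $\gamma^*=1$.
Hence \eqref{eq:wang} for $i=2$ is \eqref{eq:H3} with $H^2(X,W_n\cO_X)$ in the middle.
It also follows from \eqref{eq:wang} that $H^1(X,\cO_X)\ne0$ and $H^3(X,\cO_X)\ne0$.

By Serre duality, $\omega_X$ has a non-zero section.
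The restrictions $\omega_X|_{P_j}=\omega_{P_j}(B_j+B_{j+1})$ are trivial and $X$ is connected, so this section vanishes nowhere.
Thus $\omega_X\simeq\cO_X$.
For $l>0$, consider
\[
0\to\cO_X(l)\to\bigoplus_j\cO_{P_j}(l)\to\bigoplus_jL_j^l\to0.
\]
The last two terms have no higher cohomology, as ample line bundles on $B$ have none.
The last map is surjective on global sections, because every section of $L_j^l$ extends to a section on $P_j$ which vanishes on $B_{j+1}$.
Together with duality, this gives
\begin{equation}\label{eq:vanishing}
H^i(X,\cO_X(l))=0\quad\text{if $i>0$ and $l>0$, or if $i<3$ and $l<0$.}
\end{equation}

Let $Y\to\Spec R$ be the blow-up of $\m$.
By Proposition~\ref{prop:ring}, its exceptional divisor is $X$, with conormal bundle $\cO_X(1)$.
Every closed point of $Y$ lies on $X$, so $Y$ is Gorenstein.
By adjunction, $\omega_Y|_X\simeq\cO_X(1)$.
The theorem on formal functions and \eqref{eq:vanishing} give
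\[
H^i(Y,\cO_Y(-X))=H^i(Y,\omega_Y)=0\qquad(i>0).
\]
Hence a generator of $\omega_X$ lifts to a nowhere vanishing section of $\omega_Y(X)$.
The canonical sheaf of the punctured spectrum $Y\setminus X$ is thus trivial, and $R$ is quasi-Gorenstein.

By \eqref{eq:vanishing} again, $H^i_X(Y,\cO_Y)=\varinjlim_lH^{i-1}(Y,\cO_Y(lX)/\cO_Y)$ is zero for $i\leq3$.
Filtering by the images of the powers of $V$, we deduce that $H^i_X(Y,W_n\cO_Y)=0$ for $i\leq3$, and that the kernel of $W_n\cO_Y\to W_n\cO_X$ has no higher cohomology.
Therefore, for $i=1,2$,
\[
H^{i+1}_n(R)\simeq H^i(Y\setminus X,W_n\cO_Y)\simeq H^i(Y,W_n\cO_Y)\simeq H^i(X,W_n\cO_X).
\]
The case $i=1$ gives $\depth R=2$, and the case $i=2$ gives \eqref{eq:H3}.
\end{proof}

\begin{proposition}\label{prop:cusp-split}
We use Notation~\ref{not:cusp}.
There is a $W_2R$-linear map $\psi\colon F_*W_2R\to R$ with $\psi\circ F=\rho$.
\end{proposition}

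\begin{proof}
The pushout of $F\colon W_2\cO_B\to F_*W_2\cO_B$ along $\rho$ is the coherent $\cO_B$-module $Q:=F_*(W_2\cO_B/p)$.
Let $D$ be as in Lemma~\ref{lem:abelian}(2).
Since $pD=V^2D$, we have $H^2(B,Q)=D/V^2D$.
The map $H^2(B,\cO_B)\to H^2(B,Q)$ is $F\colon D/VD\to D/V^2D$, which is injective.
As $\omega_B\simeq\cO_B$, Serre duality gives
\[
\Hom_{\cO_B}(Q,\cO_B)\simeq\Hom_k\bigl(H^2(B,Q),H^2(B,\cO_B)\bigr).
\]
Thus $\cO_B\to Q$ splits.
Moreover, $\gamma$ acts trivially on the right-hand side, so every splitting is $\gamma$-invariant.
We obtain a $\gamma$-invariant map $\psi_B\colon F_*W_2\cO_B\to\cO_B$ with $\psi_B\circ F=\rho$.

Tensoring $\psi_B$ with the Teichm\"uller lift $W_2\cL_m$ and using the projection formula, we get maps
\[
\psi_m\colon H^0(B,W_2\cL_{pm})\to H^0(B,\cL_m).
\]
The additive group $W_2\widehat S$ is the product of its homogeneous parts, indexed by $m\in p^{-1}\Gamma$.
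The part of degree $m$ is $H^0(B,W_2\cL_m)$ if $m\in\Gamma$, and $VH^0(B,\cL_{pm})$ otherwise.
Define an additive map
\[
\psi\colon W_2\widehat S\to\widehat S,\qquad b\mapsto\sum_{m\in\Gamma}\psi_m(b_{pm}).
\]
Then $\psi(1)=1$. We claim that $\psi(F(a)b)=\ol a\,\psi(b)$ for all $a,b\in W_2\widehat S$.

Each homogeneous component of this identity involves only finitely many components of $a$ and $b$.
So we may assume that $a$ and $b$ are homogeneous.
If $\deg a\notin\Gamma$, then $a=Va'$ and $F(a)=p[a']$, so both sides vanish.
Suppose that $\deg a\in\Gamma$.
Then $F(a)b$ has degree in $p\Gamma$ if and only if $b$ does.
In that case the identity is the linearity of $\psi_B$, and otherwise both sides vanish.

Finally, $\psi$ commutes with $\gamma^*$, so it maps $W_2R$ to $R$.
\end{proof}

\begin{theorem}[Theorem~\ref{thmA}(2)]\label{thm:cusp}
We use Notation~\ref{not:cusp}.
For $d\geq4$, the ring $R[t_1,\dots,t_{d-4}]_{(\m,t_1,\dots,t_{d-4})}$ is normal and quasi-Gorenstein, of dimension $d$ and depth $d-2$.
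It is $(e+1,e)$-injective in degree $d$ for every $e\geq1$, and it is not $(n,2)$-injective in degree $d-1$ for any $n$.
In particular, it is quasi-$F^\infty$-split and is not quasi-$F^e$-injective for any $e\geq2$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:ring} and~\ref{prop:cusp-cohomology}.
For the others, we may assume $d=4$ by Lemma~\ref{lem:polynomial}.

Restriction is surjective on the two outer terms of \eqref{eq:H3}.
Hence $H^3_n(R)\to H^3_1(R)$ is surjective, and $V$ is injective in degree $4$ by \eqref{eq:les}.
By Proposition~\ref{prop:cusp-split}, the ring $R$ is $(2,1)$-injective in degree $4$.
Lemma~\ref{lem:devissage}(2) shows that it is $(e+1,e)$-injective in that degree.

Since $B$ has $p$-rank one, there is $0\ne\xi\in H^1(B,\cO_B)$ with $F\xi=0$.
Lift it to $\alpha\in H^1(B,W_n\cO_B)$.
As in \eqref{eq:key}, the class $F^2\alpha$ is divisible by $p$.
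By \eqref{eq:H3}, the image of $\alpha$ in $H^3_n(R)$ is killed by $F^2$.
It restricts to the non-zero class $\xi$ in $H^1(B,\cO_B)\subseteq H^3_1(R)$.
\end{proof}

\section{Examples}

In this section, we record two consequences of Theorem~\ref{thm:regular}.
The second shows that quasi-$F$-regularity, unlike strong $F$-regularity, does not pass to direct summands.

\begin{example}
We use Notation~\ref{not:quotient}.
\begin{enumerate}
\item We can take $N=4$ for $p\leq5$, and $N=p-1$ for $p\geq7$.
Thus Theorem~\ref{thmB} has an example of dimension $\max\{7,p+2\}$.
These rings are klt by \cite[Theorem A]{KTTWYY}, and hence canonical, since they are quasi-Gorenstein.
\item Let $p=2$.
Then $R_N$ is a localization of the ring of invariants of $A[u_1^{\pm1},\dots,u_N^{\pm1}]$ under $u_i\mapsto u_i^{-1}$.
The inclusion $R_3\subseteq R_4$ has the ring retraction $u_4\mapsto1$.
The ring $R_4$ is quasi-$F$-regular by Theorem~\ref{thm:regular}(1).
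On the other hand, $\dim R_3=6$, so Theorem~\ref{thm:regular}(2) and Proposition~\ref{prop:top} show that $R_3$ is not even quasi-$F^2$-split.
\end{enumerate}
\end{example}

\end{document}
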